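\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator*{\osc}{osc}

\title[Fully nonlinear parabolic oblique derivative problems]{A short proof of boundary regularity for fully nonlinear parabolic oblique derivative problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary $H^{2+\alpha}$-estimate of Chatzigeorgiou and Milakis for viscosity solutions of convex fully nonlinear parabolic equations with oblique boundary conditions. It uses only interior estimates, two explicit barriers and one blow-up.
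\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the regularity, up to the flat boundary $Q_1^*$ of the half-cylinder $Q_1^+$, of viscosity solutions of
\begin{align}\label{problem}
\begin{cases}
F(D^2u)-u_t=f, &\quad\text{in } Q_1^+\\
\beta\cdot Du=g, &\quad\text{on } Q_1^*.
\end{cases}
\end{align}
Here $F$ is convex and uniformly elliptic, and the vector field $\beta$ satisfies $\beta_n\geq\delta_0>0$ and $|\beta|\leq1$. The main theorem of Chatzigeorgiou and Milakis \cite[Theorem 25]{CM} states that if $f\in H^\gamma$ and $\beta,g\in H^{1+\gamma}$, then $u$ is punctually $H^{2+\alpha}$ on $Q_1^*$, with $\alpha=\min\{\alpha_0,\gamma\}$ and $\alpha_0$ universal.

For elliptic equations, classical solutions of nonlinear oblique problems were studied by Lieberman and Trudinger \cite{LT} and by Safonov \cite{Saf}. Viscosity solutions were treated by Milakis and Silvestre \cite{MS} for the Neumann condition, and by Li and Zhang \cite{LZ} for oblique conditions. The interior parabolic theory for viscosity solutions is due to Wang \cite{Wang1,Wang2}. Operators depending on $(X,t)$ have recently been considered by Bessa, Oliveira and Regis \cite{BOR}, by perturbation arguments that build on \cite{CM}.

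The proof in \cite{CM} follows the plan of \cite{MS,LZ}. It needs an Aleksandrov-Bakel'man-Pucci-Tso estimate for oblique data, a comparison theorem obtained from sup- and inf-convolutions, $H^{1+\alpha}$-estimates for the Dirichlet, Neumann and oblique problems, and an equation for the restriction of $u$ to the boundary. The second order estimate then comes from two successive approximation schemes in the style of \cite{Caff}, which require solving auxiliary boundary value problems and keeping track of compatibility conditions.

We prove the same theorem (Theorem \ref{main} below) without any of these steps. The idea is that, for the homogeneous problem with constant $\beta$, a translate of the solution $v$ in the direction $\beta$ is a classical solution up to the boundary, so it can serve as a test function for $v$ itself. This shows directly that $w=\beta\cdot Dv$ vanishes linearly at the boundary, although nothing is known yet about the other derivatives. For a solution in the half-space with growth slightly above quadratic, it follows that $w$ is linear. Then $D^2v$ and $v_t$ are constant along $\beta$, so they can be estimated far from the boundary, and $v$ is a paraboloid. A single blow-up turns this Liouville theorem into the estimate for \eqref{problem}. The exponent $\alpha_0$ obtained in this way does not depend on $\delta_0$. The $H^\alpha$ and $H^{1+\alpha}$-estimates of \cite{CM} for unbounded $f$ are neither used nor reproved here.

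Several ingredients are borrowed. The barrier in Lemma \ref{growth} is of the kind used in \cite{LT,LZ,CM}. The decay of the oscillation of $w/y$ is Krylov's boundary estimate \cite{Kry}, proved as in \cite[Theorem 9.31]{GT}; it is applied to the normal or oblique derivative also in \cite{LT,MS,CM}. Deriving Schauder estimates from a Liouville theorem is Simon's method \cite{Simon}, and subtracting best polynomial approximations in the blow-up follows Serra \cite{Serra}. Jian and Tu \cite{JT1,JT2} used a half-space Liouville theorem for the oblique problem for the Monge-Amp\`ere equation. Two-point maximum principles go back to Kruzhkov \cite{Kru} and, for viscosity solutions, to Ishii and Lions \cite{IL}. Our contribution is the two-point argument of Lemma \ref{normal} and the short route to the theorem that it opens.

Section \ref{prelims} fixes the notation and states the two interior theorems that we quote. Section \ref{holder} gives the H\"older estimate needed for compactness. In Section \ref{first} we bound the oblique derivative, and in Section \ref{second} we prove the Liouville theorem and the main theorem. The appendix contains two routine facts: closedness of viscosity solutions, and the passage from punctual estimates to H\"older norms.

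\section{Preliminaries}\label{prelims}

\subsection{Notation and definitions}
Points are written $P=(X,t)$ with $X=(x,y)\in\R^{n-1}\times\R$. We put $|P|=\max\{|X|,|t|^{1/2}\}$, and $rP=(rX,r^2t)$ for $r>0$. Let
\[
Q_r(P_0)=B_r(X_0)\times(t_0-r^2,t_0],\qquad \HH=\{y\geq0,\ t\leq0\},
\]
and let $Q_r^+(P_0)$ and $Q_r^*(P_0)$ be the parts of $Q_r(P_0)$ where $y>y_0$ and $y=y_0$. The center is omitted when it is the origin. We abbreviate
\[
\norm{v}_r=\sup_{Q_r^+}|v|.
\]
The space $H^\alpha$ consists of the bounded functions that are $\alpha$-H\"older continuous for the distance $|P-P'|$. Further,
\begin{align*}
\norm{v}_{H^{1+\alpha}}&=\sup|v|+\norm{Dv}_{H^\alpha}+\sup\frac{|v(X,t)-v(X,s)|}{|t-s|^{(1+\alpha)/2}},\\
\norm{v}_{H^{2+\alpha}}&=\sup|v|+\norm{Dv}_{H^{1+\alpha}}+\norm{v_t}_{H^\alpha}.
\end{align*}
For functions on $Q_r^*$, $D$ means the gradient in $x$.

Let $\PP$ be the space of paraboloids $p=A+B\cdot X+\Gamma t+\frac12X^\tau MX$. Since $\PP$ has finite dimension, scaling gives, for $r\leq R$ and $j+2i\leq2$,
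\begin{equation}\label{poly}
\norm{p}_R\leq C(R/r)^2\norm{p}_r,\qquad |D^j\partial_t^ip(0)|\leq Cr^{-j-2i}\norm{p}_r .
\end{equation}

Let $\M^\pm$ be Pucci's operators with constants $0<\lambda\leq\Lambda$. All operators are assumed to satisfy
\begin{equation}\label{ell}
F(O)=0,\qquad \M^-(N)\leq F(M+N)-F(M)\leq\M^+(N)
\end{equation}
for symmetric $M,N$. Up to dimensional factors in $\lambda,\Lambda$, this is the ellipticity condition of \cite{CM}. The normalization $F(O)=0$ is also made there, and is achieved by subtracting $F(O)$ from $F$ and $f$. Both \eqref{ell} and convexity are preserved when $F$ is replaced by
\begin{equation}\label{shift}
M\mapsto\mu^{-1}\big(F(M_0+\mu M)-F(M_0)\big),\qquad\mu>0 .
\end{equation}
So we may rescale solutions and subtract paraboloids from them. The data $f,g,\beta$ are always continuous, with $\beta_n\geq\delta_0$ and $|\beta|\leq1$.

\begin{defn}\label{visc}
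A function $u\in C(Q_1^+\cup Q_1^*)$ is a supersolution of \eqref{problem} if the following holds. Whenever $\phi\in C^{2,1}$ and $u-\phi$ attains at $P_0$ its minimum over $Q_r(P_0)\cap\{y\geq0\}$ for some $r>0$, we have at $P_0$
\[
F(D^2\phi)-\phi_t\leq f,\qquad\text{or}\qquad P_0\in Q_1^*\ \text{ and }\ \beta\cdot D\phi\leq g .
\]
Subsolutions are defined with maxima and the opposite inequalities. A solution is both a subsolution and a supersolution.
\end{defn}

This is the usual relaxed boundary condition \cite[Section 7]{CIL}. By Taylor's formula, it makes no difference whether test functions are $C^{2,1}$ or smooth. In \cite{CM} the second alternative is required at every boundary point, so solutions in their sense are solutions in ours.

For a constant $\epsilon\geq0$ we write $u\in S(\epsilon)$ if $\M^-(D^2u)-u_t\leq\epsilon$ and $\M^+(D^2u)-u_t\geq-\epsilon$ in the viscosity sense, with no boundary condition.

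\subsection{Interior estimates}
The only regularity results that we use without proof are the following two. The first is due to Krylov and Safonov \cite{KS}; for viscosity solutions see \cite[Section 4]{Wang1} or \cite{IS}. Part (ii) is the Harnack inequality applied along a chain of cylinders.

\begin{thm}[Interior H\"older estimate and Harnack inequality]\label{KS}\ 
\begin{enumerate}
\item[(i)] If $u\in S(\epsilon)$ in $Q_1$, then $\norm{u}_{H^{\sigma_0}(\overline Q_{1/2})}\leq C(\sup|u|+\epsilon)$, where $\sigma_0\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$.
\item[(ii)] Let $\Omega\subset\R^n$ be open and connected, $\Omega'\Subset\Omega$ and $-1<t_1<t_2<0$. If $u\geq0$ and $u\in S(\epsilon)$ in $\Omega\times(-1,0]$, then
\[
\sup_{\Omega'\times\{t_1\}}u\leq C\Big(\inf_{\Omega'\times[t_2,0]}u+\epsilon\Big),
\]
where $C$ depends only on $n,\lambda,\Lambda,\Omega,\Omega',t_1,t_2$.
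\end{enumerate}
\end{thm}

The second is the Evans-Krylov theorem with H\"older right-hand side, see \cite[Theorem 1.1 and Section 4]{Wang2}.

\begin{thm}[Interior $H^{2+\alpha}$-estimates]\label{EK}
There is $\bar\alpha\in(0,1)$, depending only on $n,\lambda,\Lambda$, with the following property. If $F$ is convex, $0<\alpha\leq\bar\alpha$, and $F(D^2u)-u_t=f$ in $Q_1$ in the viscosity sense, then
\[
\norm{u}_{H^{2+\alpha}(\overline Q_{1/2})}\leq C(n,\lambda,\Lambda,\alpha)\big(\norm{u}_{L^\infty(Q_1)}+\norm{f}_{H^\alpha(Q_1)}\big).
\]
\end{thm}

\section{H\"older Estimates}\label{holder}

The compactness needed in the blow-up comes from the following known estimate.

\begin{thm}[Boundary $H^\sigma$-estimates]\label{Ca}
There are $\sigma\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda,\delta_0$, such that every solution of \eqref{problem} satisfies
\[
\norm{u}_{H^\sigma(\overline Q^+_{1/2})}\leq C\big(\norm{u}_1+\sup|f|+\sup|g|\big).
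\]
\end{thm}

It follows from part (ii) of the next lemma. Part (i) comes from the same barrier and will be used in Section \ref{second}.

\begin{lemma}[Growth lemma]\label{growth}
There are $h,c,\epsilon_0\in(0,1)$, depending only on $n,\lambda,\Lambda,\delta_0$, with the following property. Let $u\in C(Q_1^+\cup Q_1^*)$ be nonnegative, with $u\in S(\epsilon_0)$ in $Q_1^+$ and $u(\frac12e_n,-\frac12)\geq1$. Then:
\begin{enumerate}
\item[(i)] $u\geq cy$ in $Q_h^+$;
\item[(ii)] if $u$ is also a supersolution of \eqref{problem} with $F=\M^-$ and $f=g=\epsilon_0$, then $u\geq c$ in $Q_h^+$.
\end{enumerate}
For (i) alone, the constants can be taken independent of $\delta_0$.
\end{lemma}

\begin{proof}
Let $0<h\leq\frac18$ and $(x_0,y_0,t_0)\in Q_h^+$. Put
\[
q=|x-x_0|^2+t_0-t,\qquad U=\{0\leq y\leq h,\ q\leq\tfrac1{16},\ t\leq t_0\}\subset Q_{1/2},\qquad b=y+y^2-48hq .
\]
We fix $h$ so small that
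\begin{gather*}
\M^-(D^2b)-b_t=2\lambda-96(n-1)\Lambda h-48h\geq\lambda,\\
\beta\cdot Db\geq\delta_0-24h\geq\delta_0/2\quad\text{on }U\cap\{y=0\}.
\end{gather*}
By Theorem \ref{KS}(ii), $u\geq2m-\epsilon_0$ on $U\cap\{y=h\}$ for some $m=m(n,\lambda,\Lambda,h)\in(0,1)$. Take $\epsilon_0<m\min\{1,\lambda,\delta_0/2\}$. In $U$ we have $b\leq2h$ everywhere, $b\leq-h$ where $q=\frac1{16}$, and $b\leq0$ where $y=0$. Hence
\[
u-mb\geq mh\quad\text{where $y=h$ or $q=\tfrac1{16}$},\qquad u-mb\geq0\quad\text{where }y=0 .
\]
Since $m\lambda>\epsilon_0$, the minimum of $u-mb$ over $U$ is not attained at a point with $q<\frac1{16}$ and $0<y<h$. So $u\geq mb$ in $U$. In case (ii) it is not attained at a point with $q<\frac1{16}$ and $y=0$ either, since also $m\delta_0/2>\epsilon_0$. So in that case $u\geq mb+mh$. As $b(x_0,y_0,t_0)\geq y_0$, both claims hold with $c=mh$. The conditions involving $\delta_0$ were used only for (ii).
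\end{proof}

\begin{proof}[Proof of Theorem \ref{Ca}]
We may assume that $|u|,|f|,|g|\leq1$. For $P_0\in\overline Q^*_{1/2}$ and $r\leq\frac12$, let $\omega(r)$ be the oscillation of $u$ in $Q_r^+(P_0)$, and let $\tilde u(P)=u(P_0+rP)$ on $Q_1^+$. If $\omega(r)\geq2r/\epsilon_0$, then one of the functions
\[
2(\tilde u-\inf\tilde u)/\omega(r),\qquad 2(\sup\tilde u-\tilde u)/\omega(r),
\]
whose sum is $2$, satisfies the hypotheses of Lemma \ref{growth}(ii). Thus in all cases
\[
\omega(hr)\leq(1-c/2)\,\omega(r)+2r/\epsilon_0 .
\]
Iteration gives $\omega(r)\leq Cr^{2\sigma}$ for some $0<\sigma\leq\sigma_0/2$.

Now let $P,P'\in\overline Q^+_{1/2}$, with $t'\leq t$ and $d=|P-P'|\leq\frac1{64}$. If $y\leq2\sqrt d$, both points lie in the closure of $Q^+_{3\sqrt d}(x,0,t)$, and we use the bound on $\omega$. Otherwise we apply Theorem \ref{KS}(i) in $Q_{\sqrt d}(P)$. In both cases $|u(P)-u(P')|\leq Cd^\sigma$.
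\end{proof}

\section{Estimates for the oblique derivative}\label{first}

In this section the problem is homogeneous and $\beta$ is constant. We estimate a single derivative of the solution, the one that appears in the boundary condition.

\subsection{The Neumann case}
The following lemma is the key step of the paper.

\begin{lemma}[Linear vanishing of the normal derivative]\label{normal}
Let $F$ be convex, and let $v$ be a solution of
\begin{align*}
\begin{cases}
F(D^2v)-v_t=0, &\quad\text{in }Q_3^+\\
v_y=0, &\quad\text{on }Q_3^*
\end{cases}
\end{align*}
with $|v|\leq1$. Then $|v_y(0,y,0)|\leq Cy$ for $0<y<1$, where $C$ depends only on $n,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
By Theorem \ref{EK}, $v$ is a classical solution in $Q_3^+$, and
\begin{equation}\label{intgrad}
|v_y|\leq C_0/y\qquad\text{for }|x|\leq1,\ 0<y\leq1,\ -1\leq t\leq0 .
\end{equation}
Convexity will not be used again, so it is enough to bound $v_y$ from above. The same argument then applies to $-v$ and the operator $-F(-M)$.

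\smallskip
\noindent\underline{Step 1.} (The barrier.) Let $\zeta=1-|x|^2+t$ and $W=\{(x,t):\zeta>0,\ t\leq0\}$. For $(x,t)\in W$ define
\[
\psi(x,y,t)=\frac N\zeta\big(1-e^{-\kappa y/\zeta}\big),\qquad N=2\kappa C_0 .
\]
We claim that for a large $\kappa=\kappa(n,\lambda,\Lambda)\geq1$,
\begin{align}
\psi&>C_0/y &&\text{where }\kappa y\geq\zeta,\label{far}\\
\M^+(D^2\psi)-\psi_t&<0 &&\text{where }0\leq\kappa y\leq\zeta.\label{near}
\end{align}
In the first region $y\psi\geq(1-e^{-1})N/\kappa>C_0$. In the second, $\eta=y/\zeta$ satisfies $\zeta^{-1}\leq|D\eta|\leq3\zeta^{-1}$ and $|D^2\eta|+|\eta_t|\leq C\zeta^{-2}$. Therefore
\[
D^2\psi=-N\kappa^2\zeta^{-1}e^{-\kappa\eta}D\eta\otimes D\eta+O(N\kappa\zeta^{-3}),\qquad\psi_t=O(N\kappa\zeta^{-3}),
\]
with constants depending only on $n$. So $\M^+(D^2\psi)-\psi_t\leq N\zeta^{-3}(C\kappa-\lambda\kappa^2/e)$, which is negative for large $\kappa$.

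\smallskip
\noindent\underline{Step 2.} (The two-point maximum principle.) Fix $\epsilon>0$. For $(x,t)\in W$ and $0\leq y_1\leq y_2\leq1$ put
\[
\Phi(x,t,y_1,y_2)=v(x,y_2,t)-v(x,y_1,t)-\int_{y_1}^{y_2}\big(\psi(x,s,t)+\epsilon\big)\,ds .
\]
We show that $\Phi\leq0$. Suppose that $\sup\Phi>0$. Along a maximizing sequence, $y_2-y_1$ stays away from $0$, because $v$ is uniformly continuous. Then $\zeta$ stays away from $0$ too, because the integral is at least $N\big((y_2-y_1)/\zeta-1\big)$. So the supremum is attained, at a point $(x_0,t_0,y_1,y_2)$ with $d=y_2-y_1>0$. Write $P_i=(x_0,y_i,t_0)$.

Since we are free to decrease $y_2$,
\begin{equation}\label{firstorder}
v_y(P_2)\geq\psi(P_2)+\epsilon .
\end{equation}
By \eqref{intgrad} and \eqref{far}, this forces $\kappa y_2<\zeta(x_0,t_0)$. In particular $y_2<1$, and \eqref{near} holds on the whole segment from $P_1$ to $P_2$. Consider
\[
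\phi(x,y,t)=v(x,y+d,t)-\int_0^d\psi(x,y+s,t)\,ds .
\]
This function is $C^{2,1}$ near $P_1$, even when $y_1=0$. Moreover $v-\phi=-\Phi(x,t,y,y+d)-\epsilon d$ has a local minimum at $P_1$ relative to $\HH$. So $\phi$ is a test function for $v$ at $P_1$. But by \eqref{ell}, the sublinearity of $\M^+$ and \eqref{near},
\[
\big(F(D^2\phi)-\phi_t\big)(P_1)\geq\big(F(D^2v)-v_t\big)(P_2)-\int_{y_1}^{y_2}\big(\M^+(D^2\psi)-\psi_t\big)(x_0,s,t_0)\,ds>0,
\]
and by \eqref{firstorder},
\[
\phi_y(P_1)=v_y(P_2)-\psi(P_2)+\psi(P_1)\geq\epsilon>0 .
\]
Both alternatives of Definition \ref{visc} fail, which is a contradiction.

Hence $\Phi\leq0$. Dividing by $y_2-y_1$ and letting $y_2-y_1$ and $\epsilon$ tend to $0$, we get $v_y\leq\psi$. Finally $\psi(0,y,0)\leq N\kappa y$.
\end{proof}

\subsection{The constant oblique case}
As in \cite{CM}, a linear change of variables reduces this case to the previous one.

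\begin{cor}\label{obl}
Let $F$ be convex and $\beta$ constant. Let $v\in C(\HH)$ solve $F(D^2v)-v_t=0$ in $\{y>0\}$ and $\beta\cdot Dv=0$ on $\{y=0\}$. Then for every $R>0$,
\[
|\beta\cdot Dv|\leq CR^{-2}\norm{v}_{CR}\,y\qquad\text{in }Q_R^+,
\]
where $C$ depends only on $n,\lambda,\Lambda,\delta_0$.
\end{cor}

\begin{proof}
By scaling we may take $R=1$. Let $A(x,y)=(x,0)+y\beta/\beta_n$. Given $(X_0,t_0)\in Q_1^+$, put $Z_0=X_0-y_0\beta/\beta_n\in\{y=0\}$ and $\tilde v(X,t)=v(Z_0+AX,t_0+t)$. Then $\tilde v_y=\beta\cdot Dv/\beta_n$, and $\tilde v$ solves the Neumann problem for the convex operator $F((A^{-1})^\tau MA^{-1})$, whose ellipticity constants depend only on $\lambda,\Lambda,\delta_0$. Also $\norm{\tilde v}_3\leq\norm{v}_C$. Now apply Lemma \ref{normal} to a multiple of $\tilde v$, at the point $(0,y_0,0)$.
\end{proof}

\section{H\"older Estimates for the second derivatives}\label{second}

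\subsection{A Liouville theorem}
Let $h,c$ be the constants of Lemma \ref{growth}(i), and define $\alpha_1>0$ and $\alpha_0$ by
\begin{equation}\label{alpha0}
h^{\alpha_1}=1-c/4,\qquad\alpha_0=\tfrac12\min\{\alpha_1,\bar\alpha\}.
\end{equation}
These numbers depend only on $n,\lambda,\Lambda$.

\begin{thm}[Liouville theorem in the half-space]\label{liouville}
Let $F$ be convex, let $\beta$ and $a$ be constant, and let $\ell$ be an affine function of $x$. Suppose that $v\in C(\HH)$ solves
\begin{align*}
\begin{cases}
F(D^2v)-v_t=a, &\quad\text{in }\{y>0\}\\
\beta\cdot Dv=\ell, &\quad\text{on }\{y=0\}
\end{cases}
\end{align*}
and that $\norm{v}_R=O(R^{2+\alpha_0})$ as $R\to\infty$. Then $v\in\PP$, and both equations hold in the classical sense.
\end{thm}

\begin{proof}
The paraboloid $y\ell(x)/\beta_n+\Gamma t$ solves the problem for a suitable $\Gamma$. Subtracting it and using \eqref{shift}, we may assume that $a=0$ and $\ell=0$. Put $\nu=\beta/\beta_n$ and $w=\nu\cdot Dv$.

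\smallskip
\noindent\underline{Step 1.} ($w$ is a multiple of $y$.) The quotients $(v(X+s\nu,t)-v(X,t))/s$, $s>0$, belong to $S(0)$, because $v$ is a classical solution in $\{y>0\}$. By Proposition \ref{closed}, so does their limit $w$. By Corollary \ref{obl}, $w$ extends continuously by $0$ to $\{y=0\}$, and the quantities
\[
m^-=\inf_{Q_R^+}\frac wy,\qquad m^+=\sup_{Q_R^+}\frac wy,\qquad\omega(R)=m^+-m^-
\]
are finite, with $\omega(R)=O(R^{\alpha_0})$ as $R\to\infty$.

The functions $w-m^-y$ and $m^+y-w$ are nonnegative in $Q_R^+$, belong to $S(0)$, and add up to $\omega(R)y$. One of them is thus at least $\omega(R)R/4$ at the point $(\frac R2e_n,-\frac{R^2}2)$. By Lemma \ref{growth}(i), rescaled, it is at least $c\,\omega(R)y/4$ in $Q^+_{hR}$. Hence $\omega(hR)\leq h^{\alpha_1}\omega(R)$, and for each fixed $R$,
\[
\omega(R)\leq h^{j\alpha_1}\omega(h^{-j}R)=O\big(h^{j(\alpha_1-\alpha_0)}\big)\to0\qquad\text{as }j\to\infty .
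\]
So $w=\theta y$ for a constant $\theta$.

\smallskip
\noindent\underline{Step 2.} (Moving away from the boundary.) Integrating $w=\theta y$ along $\nu$ gives
\[
v(X+s\nu,t)=v(X,t)+\theta(sy+s^2/2),\qquad s>0 .
\]
Thus $D^2v$ and $v_t$ are invariant under these translations. Their $\bar\alpha$-H\"older seminorms in $Q_R^+$ are therefore bounded by those in $Q_R(3R\nu,0)$. Since $Q_{2R}(3R\nu,0)\subset\{y>0\}$, Theorem \ref{EK} shows that the latter are $O(R^{\alpha_0-\bar\alpha})$. Letting $R\to\infty$, we find that $D^2v$ and $v_t$ are constant, that is, $v\in\PP$. The equation holds classically, and $\beta\cdot Dv=\beta_n\theta y$ vanishes on $\{y=0\}$.
\end{proof}

\subsection{$H^{2+\alpha}$-estimates for the general oblique problem}
We can now prove the theorem of Chatzigeorgiou and Milakis.

\begin{thm}[Boundary $H^{2+\alpha}$-estimates]\label{main}
Let $F$ be convex, $0<\gamma\leq1$ and $\alpha=\min\{\alpha_0,\gamma\}$, with $\alpha_0$ as in \eqref{alpha0}. Assume that $f\in H^\gamma(Q_1^+)$ and that $g,\beta$ are locally $H^{1+\gamma}$ on $Q_1^*$. Let $u\in C(Q_1^+\cup Q_1^*)$ be a bounded viscosity solution of \eqref{problem}, and set
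\[
K=\norm{u}_{L^\infty(Q_1^+)}+\norm{g}_{H^{1+\gamma}(\overline Q^*_{1/2})}+\norm{f}_{H^\gamma(Q_1^+)} .
\]
Then $u\in H^{2+\alpha}(\overline Q^+_{1/4})$, with norm at most $CK$. In particular $Du$, $D^2u$ and $u_t$ exist at the origin, and for all $(X,t)\in\overline Q^+_{1/4}$,
\begin{equation}\label{taylor}
\Big|u(X,t)-u(0)-Du(0)\cdot X-u_t(0)t-\tfrac12X^\tau D^2u(0)X\Big|\leq CK\big(|X|+|t|^{1/2}\big)^{2+\alpha}.
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda,\delta_0,\alpha$ and $\norm{\beta}_{H^{1+\gamma}(\overline Q^*_{1/2})}$.
\end{thm}

The substance of the theorem is the following punctual estimate. In its proof no compatibility conditions are imposed on the approximating paraboloids. Instead, the amounts by which they fail to solve the problem are included in the normalization of the blow-up.

\begin{prop}\label{punctual}
Let $F$ be convex and $0<\alpha\leq\alpha_0$. Let $u$ solve \eqref{problem}, with
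\[
\norm{u}_1+\norm{f}_{H^\alpha(Q_1^+)}+\norm{g}_{H^{1+\alpha}(Q_1^*)}\leq1,\qquad\norm{\beta}_{H^{1+\alpha}(Q_1^*)}\leq L .
\]
Then there is $p\in\PP$ such that $\norm{u-p}_r\leq Cr^{2+\alpha}$ for $0<r\leq1$, where $C$ depends only on $n,\lambda,\Lambda,\delta_0,\alpha,L$.
\end{prop}

\begin{proof}
The letters $r,s,\rho$ denote dyadic radii $1,\frac12,\frac14,\dots$. Let
\[
E(r)=\min_{p\in\PP}\norm{u-p}_r\leq1,
\]
and let $p^{r}$ be a minimizer. Since $\norm{p^{\rho/2}-p^{\rho}}_{\rho/2}\leq2E(\rho)$, \eqref{poly} gives
\begin{equation}\label{tele}
\norm{p^{r}-p^{s}}_s\leq C\sum_{r<\rho\leq s}(s/\rho)^2E(\rho)\qquad\text{for }r\leq s .
\end{equation}
It is enough to show that $E(r)\leq Cr^{2+\alpha}$. Indeed, \eqref{tele} then gives $\norm{p^r-p^s}_s\leq Cs^{2+\alpha}$, and so $\norm{p^r-p^s}_1\leq Cs^\alpha$. Hence $p^r$ converges as $r\to0$, and the limit has the required property.

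\smallskip
\noindent\underline{Step 1.} (The first bad scale.) Suppose that no such constant exists. Then for each integer $k\geq1$ there are $u_k,F_k,f_k,g_k,\beta_k$ as in the statement, and a largest dyadic radius $r_k$ with
\[
E_k(r_k)>kr_k^{2+\alpha}.
\]
As $E_k\leq1$, we have $r_k<1$ and $r_k\to0$. Let $p_k$ be the minimizer for $u_k$ at the radius $r_k$. For $\rho>r_k$ we have $E_k(\rho)\leq\min\{1,k\rho^{2+\alpha}\}$, so \eqref{tele} yields
\begin{gather}
\norm{u_k-p_k}_s\leq Cks^{2+\alpha}\qquad\text{for }r_k<s\leq1,\label{grow}\\
\norm{p_k}_1\leq2+C\sum_\rho\min\{\rho^{-2},k\rho^\alpha\}=o(k).\label{small}
\end{gather}
The last equality follows by dominated convergence after dividing by $k$.

\smallskip
\noindent\underline{Step 2.} (The blow-up.) Let $\hat g_k=g_k-\beta_k\cdot Dp_k$ on $Q_1^*$. Since $Dp_k$ is affine in $X$ and independent of $t$, \eqref{small} gives $\norm{\hat g_k}_{H^{1+\alpha}(Q_1^*)}=o(k)$. Define
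\begin{gather*}
a_k=\frac{f_k(0)-F_k(D^2p_k)+\partial_tp_k}{r_k^\alpha},\qquad
\ell_k(x)=\frac{\hat g_k(0)+r_kD\hat g_k(0)\cdot x}{r_k^{1+\alpha}},\\
m_k=\frac{E_k(r_k)}{r_k^{2+\alpha}}+|a_k|+\norm{\ell_k}_1>k,\qquad
v_k(P)=\frac{(u_k-p_k)(r_kP)}{m_kr_k^{2+\alpha}} .
\end{gather*}
By the choice of $m_k$ and by \eqref{grow},
\begin{equation}\label{normalized}
\norm{v_k}_1+\frac{|a_k|}{m_k}+\frac{\norm{\ell_k}_1}{m_k}=1,\qquad\norm{v_k}_R\leq CR^{2+\alpha}\quad\text{for }1\leq R\leq1/r_k .
\end{equation}
Let $G_k$ be the operator \eqref{shift} built from $F_k$ with $M_0=D^2p_k$ and $\mu=m_kr_k^\alpha$. The bounds on $f_k$ and $\hat g_k$, together with $m_k>k$, show that
\begin{align*}
\begin{cases}
G_k(D^2v_k)-\partial_tv_k=a_k/m_k+o(1)|P|^\alpha, &\quad\text{in }Q^+_{1/r_k}\\
\beta_k(r_kP)\cdot Dv_k=\ell_k/m_k+o(1)|P|^{1+\alpha}, &\quad\text{on }Q^*_{1/r_k},
\end{cases}
\end{align*}
where $o(1)\to0$ uniformly in $P$ as $k\to\infty$.

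\smallskip
\noindent\underline{Step 3.} (The limit.) By Theorem \ref{Ca}, the $v_k$ are equicontinuous on bounded subsets of $\HH$. The $G_k$ are uniformly Lipschitz and vanish at $O$. So along a subsequence, locally uniformly,
\[
v_k\to v,\qquad G_k\to G,\qquad\beta_k(r_kP)\to\beta^0,\qquad a_k/m_k\to a,\qquad\ell_k/m_k\to\ell,
\]
where $G$ is convex and satisfies \eqref{ell}, and $\beta^0$ is constant. By Proposition \ref{closed} and \eqref{normalized}, $v$ satisfies the hypotheses of Theorem \ref{liouville}, and
\begin{equation}\label{one}
\norm{v}_1+|a|+\norm{\ell}_1=1 .
\end{equation}
Therefore $v\in\PP$. By the choice of $p_k$, the zero function is a best approximation of $v_k$ from $\PP$ in $Q_1^+$. Hence $\norm{v_k}_1\leq\norm{v_k-v}_1\to0$, and $v\equiv0$. But $v$ solves the limit problem classically, so $a=0$ and $\ell=0$. This contradicts \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
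We may assume that $K=1$. For $P\in\overline Q^*_{1/4}$ we have $Q^*_{1/4}(P)\subset Q^*_{1/2}$, so Proposition \ref{punctual} applies in $Q^+_{1/4}(P)$ after rescaling and dividing by a constant. It gives $T_P\in\PP$ with
\begin{equation}\label{expansion}
|u-T_P|\leq Cr^{2+\alpha}\qquad\text{in }Q_r(P)\cap Q_1^+
\end{equation}
for $r\leq\frac14$. By \eqref{poly} the coefficients of $T_P$ are bounded, so \eqref{expansion} holds for all $r>0$. Lemma \ref{glue} now gives the $H^{2+\alpha}$-estimate and identifies $T_P$ with the Taylor paraboloid of $u$ at $P$. For $P=0$, \eqref{expansion} is \eqref{taylor}.
\end{proof}

\appendix

\section{Auxiliary Results}

Both facts below are standard. We include the proofs so that nothing about the boundary is taken from elsewhere.

\begin{prop}[Closedness]\label{closed}
Let $u_k$ be supersolutions of \eqref{problem} with data $F_k,f_k,\beta_k,g_k$. If $u_k$ and the data converge to $u$ and $F,f,\beta,g$, locally uniformly up to $Q_1^*$, then $u$ is a supersolution of the limit problem. The same holds for subsolutions, and for the equation without a boundary condition.
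\end{prop}

\begin{proof}
Let $u-\phi$ attain at $P_0$ its minimum over $\overline Q_r(P_0)\cap\{y\geq0\}$, with $r$ small. Subtracting $|X-X_0|^4+(t-t_0)^2$ from $\phi$, we may assume that the minimum is strict. Then $u_k-\phi$ attains its minimum over the same set at points $P_k\to P_0$. One of the alternatives of Definition \ref{visc} holds at $P_k$ for infinitely many $k$, and it passes to the limit. The other cases are proved in the same way.
\end{proof}

\begin{lemma}[From punctual estimates to H\"older norms]\label{glue}
Let $F$ be convex and $0<\alpha\leq\bar\alpha$. Let $u\in C(Q_1^+\cup Q_1^*)$ solve $F(D^2u)-u_t=f$ in $Q_1^+$, with $\norm{u}_1+\norm{f}_{H^\alpha(Q_1^+)}\leq C$. Suppose that for each $P\in\overline Q^*_{1/4}$ some $T_P\in\PP$ satisfies \eqref{expansion} for all $r>0$. Then $T_P$ is the Taylor paraboloid of $u$ at $P$, and $\norm{u}_{H^{2+\alpha}(\overline Q^+_{1/4})}\leq C'$, where $C'$ depends only on $n,\lambda,\Lambda,\alpha,C$.
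\end{lemma}

\begin{proof}
For $P\in\overline Q^*_{1/4}$, the functions $P'\mapsto r^{-2}(u-T_P)(P+rP')$ tend to $0$ uniformly in $Q_1^+$ as $r\to0$. Passing to the limit in their equations, we get $F(D^2T_P)-\partial_tT_P=f(P)$.

Next let $P=(x,y,t)\in\overline Q^+_{1/4}$ with $y>0$, and let $\bar P=(x,0,t)$. Define $T_P$ as the Taylor paraboloid of $u$ at $P$, which exists by Theorem \ref{EK}. The function
\[
z(P')=y^{-2-\alpha}(u-T_{\bar P})(P+yP')
\]
is bounded by a constant in $Q_1$. It solves an equation with an operator of the form \eqref{shift} and right-hand side $y^{-\alpha}\big(f(P+yP')-f(\bar P)\big)$, which is bounded in $H^\alpha(Q_1)$. So Theorem \ref{EK} bounds $z$ in $H^{2+\alpha}(\overline Q_{1/2})$. This gives \eqref{expansion} at $P$ for $r\leq y/2$. It also gives $|T_P-T_{\bar P}|\leq Cy^\alpha r^2$ in $Q_r(P)$ for $r\geq y/2$. For such $r$ we have $Q_r(P)\subset Q_{3r}(\bar P)$, so \eqref{expansion} at $P$ follows from \eqref{expansion} at $\bar P$. Thus \eqref{expansion} holds for all $P\in\overline Q^+_{1/4}$ and $r>0$, and the coefficients of all the $T_P$ are bounded.

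Finally, let $P,P'\in\overline Q^+_{1/4}$ with $t'\leq t$, and let $d=|P-P'|$. Then $Q_d^+(P')\subset Q_{2d}(P)\cap Q_1^+$, so $|T_P-T_{P'}|\leq Cd^{2+\alpha}$ in $Q_d^+(P')$. By \eqref{poly},
\[
|D^j\partial_t^i(T_P-T_{P'})(P')|\leq Cd^{2+\alpha-j-2i},\qquad j+2i\leq2 .
\]
Hence $Du$, $D^2u$ and $u_t$ extend continuously to $\overline Q^*_{1/4}$, with the values given by $T_P$. Since $DT_P$ does not depend on time, the same inequalities bound all the seminorms in the $H^{2+\alpha}$-norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOR} J. da S. Bessa, J. E. L. Oliveira and P. R. P. Regis, \emph{Fully nonlinear evolution equations: from critical integrability to Schauder estimates}, arXiv:2608.01455.

\bibitem{Caff} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. (2) 130 (1989), 189--213.

\bibitem{CM} G. Chatzigeorgiou and E. Milakis, \emph{Regularity for fully nonlinear parabolic equations with oblique boundary data}, Rev. Mat. Iberoam. 37 (2021), 775--820. Numbering refers to the preprint arXiv:1902.02847.

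\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, in: An introduction to the K\"ahler-Ricci flow, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JT1} H. Jian and X. Tu, \emph{A Liouville theorem for the Neumann problem of the Monge-Amp\`ere equation}, arXiv:2107.03599.

\bibitem{JT2} H. Jian and X. Tu, \emph{Boundary $C^{2,\alpha}$ regularity for the oblique boundary value problem of Monge-Amp\`ere equations}, arXiv:2111.09765.

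\bibitem{Kru} S. N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. 16 (1967), 329--346.

\bibitem{Kry} N. V. Krylov, \emph{Boundedly nonhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LZ} D. Li and K. Zhang, \emph{Regularity for fully nonlinear elliptic equations with oblique boundary conditions}, Arch. Ration. Mech. Anal. 228 (2018), 923--967.

\bibitem{LT} G. M. Lieberman and N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986), 509--546.

\bibitem{MS} E. Milakis and L. Silvestre, \emph{Regularity for fully nonlinear elliptic equations with Neumann boundary data}, Comm. Partial Differential Equations 31 (2006), 1227--1252.

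\bibitem{Saf} M. V. Safonov, \emph{On the oblique derivative problem for second order elliptic equations}, Comm. Partial Differential Equations 20 (1995), 1349--1367.

\bibitem{Serra} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 615--629.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Wang1} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

\bibitem{Wang2} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. 45 (1992), 141--178.

\end{thebibliography}

\end{document}
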